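# Square-Root Acceleration of Langevin Dynamics: Beyond Log-Concavity and Poincaré Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

For log-concave targets, momentum reduces the relaxation time of the Langevin diffusion to its square root. For heavy-tailed targets, the known rates of the kinetic diffusion are no better than the overdamped ones. We show that the speed-up survives once the friction may depend on the accuracy or on time. Under a weak Poincaré inequality with function $\beta$ and a Hessian inequality with constant $K$, accuracy of order $r$ is reached in time $O(\sqrt{K\beta(r)}\ln(1/r))$, and no friction schedule beats the square root. The Hessian inequality holds for all smooth convex measures in the sense of Borell, for their products, and for multimodal targets with regular tails.

For the Student-t law with $\nu$ degrees of freedom in dimension $d$, the optimal time is of order exactly $d\,r^{-1/\nu}$, whereas the overdamped diffusion needs $d\,r^{-2/\nu}$. The bouncy particle sampler attains the same exponent in gradient queries. For potentials growing like $|x|^\alpha$ with $\alpha<1$, we find a threshold at $\alpha=2/3$. Below it we determine the optimal stretched exponential rate. Above it a suitable schedule converges exponentially fast, although the target has no Poincaré inequality.

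## 1 Introduction

Two diffusions are commonly used to sample from a density $\pi\propto e^{-V}$ on $\mathbb R^d$. The first is the overdamped Langevin diffusion
$$dx_t=-\nabla V(x_t)\,dt+\sqrt2\,dB_t. \tag{LD}$$
The second is the kinetic Langevin diffusion with friction $\gamma_t\ge0$,
$$dx_t=v_t\,dt,\qquad dv_t=-\nabla V(x_t)\,dt-\gamma_tv_t\,dt+\sqrt{2\gamma_t}\,dB_t, \tag{KLD}$$
which preserves $\Pi=\pi\otimes N(0,I_d)$ for every deterministic schedule $(\gamma_t)$.

If $\pi$ has Poincaré constant $\beta$, then (LD) relaxes in time $\beta$. If moreover $V$ is convex, (KLD) with $\gamma\asymp\beta^{-1/2}$ relaxes in time $O(\sqrt\beta)$ [CLW23], which is optimal [EL24]. When convexity is weakened to $\nabla^2V\succeq-\kappa I$, the bound of [CLW23] becomes $\sqrt\beta+\sqrt\kappa\,\beta$, and the gain is lost for large $\beta$.

A heavy-tailed target is not log-concave and has no Poincaré constant. Mousavi-Hosseini, Farghly, He, Balasubramanian and Erdogdu [MFH+23] treated (LD) and its discretization in this setting through the weak Poincaré inequalities of [RW01]. The constant $\beta$ becomes a function $\beta(r)$, at the price of a defect that the initial Rényi divergence controls at all times.

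For (KLD), the existing heavy-tailed results keep the friction fixed [GW19, Cao19, BSWW24], and their rates at best match those of (LD); see [BM24] for lower bounds. The only improved rate from momentum alone that we know of is one-dimensional: the Zig-Zag process has polynomial order $\nu$ instead of $\nu/2$ on Student-t targets [VR22]. This leaves a basic question open. *Does momentum give a square-root speed-up for heavy-tailed targets in arbitrary dimension, and what is the best rate it can achieve?*

We answer it by carrying the approach of [MFH+23] over to phase space. Our contributions are the following.

- We prove that (KLD) mixes in time $\sqrt{K\beta(r)}$, up to a logarithm, where $K$ is the constant of a Hessian inequality. A lower bound of order $\sqrt{\beta(r)}$, with the optimal $\beta$, holds for every target and every schedule.
- We bound $K$ for convex measures, products and targets with regular tails. For Student-t targets the resulting time is optimal in both accuracy and dimension.
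- We extend the speed-up to the bouncy particle and Zig-Zag samplers in every dimension, and we count the gradient queries of the former.
- For tails $e^{-|x|^\alpha}$, we show that some schedule converges exponentially if $\alpha>2/3$, and that none does if $\alpha<2/3$. In the latter case we find the optimal exponent.

**More related work.** Square-root rates for piecewise deterministic samplers on log-concave targets are due to [LW22], and subgeometric rates with fixed refreshment to [ADW21]. Accelerated Rényi bounds for log-concave targets are reviewed and used in [CCRZ26]. Time-dependent friction is classical in optimization [SBC16], and is studied for convex potentials in [BN26].

Heavy tails can also be handled by changing the geometry or the noise, through state-dependent coefficients [FNZ26], stereographic maps [MFY26] or stable oracles [HMBE24]. Under their own assumptions, these methods can converge exponentially even for polynomial tails. Here the standard dynamics is left unchanged and only its friction is chosen.

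Our Lyapunov functional is that of [DMS15], with the shifted resolvent of [FLL26]. Weak Poincaré inequalities were first combined with such functionals in [GW19].

**Notation.** We assume that $V$ is smooth and $\|\nabla^2V\|_{\rm op}\le L$. The value of $L$ matters only for query counts. Schedules are piecewise constant, with finitely many pieces on bounded intervals. We write $Z_t=(x_t,v_t)$, $\mathcal L=\Delta-\nabla V\cdot\nabla$, $\operatorname{Osc}f=\sup f-\inf f$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

The norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$ are those of $L^2(\Pi)$, with the Hilbert–Schmidt norm on matrices. The operator $\mathsf P$ averages over $v$, and $u^\perp=u-\mathsf Pu$. The Rényi divergence of order $q$ is $R_q$. Constants $c,C>0$ may change from line to line.

## 2 Weak Poincaré Inequalities and Rényi Convergence of the Kinetic Diffusion

**Definition 1** ([RW01]). The measure $\pi$ satisfies a weak Poincaré inequality with a positive non-increasing function $\beta$ if, for all bounded $f\in H^1(\pi)$,
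$$\operatorname{Var}_\pi f\le\beta(r)\|\nabla f\|^2+r\operatorname{Osc}(f)^2,\qquad 0<r<1/4. \tag{WPI}$$
We write $\beta_*(r)$ for the least admissible value. It is finite for every target considered here [RW01].

**Definition 2.** For the stationary process with a given schedule, let
$$\operatorname{mix}(T)=\sup\{\operatorname{Cov}(f(Z_0),g(Z_T)):\operatorname{Osc}f\le1,\ \operatorname{Osc}g\le1\}.$$
Let $T_*(r)$ be the infimum of the times $T$ for which some schedule has $\operatorname{mix}(T)\le r$. Define $T_{\rm LD}(r)$ in the same way for (LD).

Up to a factor of two, $\operatorname{mix}(T)$ is the largest total variation error over initial densities bounded by $2$.

In place of convexity we use the following Hessian inequality, with $K\ge1$:
$$\|\nabla^2w\|^2\le K\|\mathcal Lw\|^2\qquad\text{for all }w\in C_c^\infty(\mathbb R^d). \tag{H}$$
For convex $V$, Bochner's formula gives $K=1$. The constant $K$ is invariant under dilations, so one value can serve at all the length scales of a heavy tail.

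### 2.1 Convergence of the Kinetic Diffusion

**Theorem 3.** Assume (WPI) and (H), and let $0<r<1/4$.

1. With constant friction $\gamma=\sqrt{K/\beta(r)}$, we have $\operatorname{mix}(T)\le3r$ whenever $T\ge28\sqrt{K\beta(r)}\ln(1/r)$.
2. With time-dependent friction,
$$T_*(r)\le90\sqrt K\int_{r/16}^{1/8}\sqrt{\beta(s)}\,\frac{ds}s .$$

The second bound has no logarithmic loss when $\beta$ is a negative power. Since $\beta_*\le T_{\rm LD}$ by Theorem 10 below, the first gives a direct comparison:
$$T_*(r)\le28\sqrt{K\,T_{\rm LD}(r/3)}\,\ln(3/r).$$

**Corollary 4.** Let $\rho_t$ be the law at time $t$ from an initial law $\rho_0$, and let $q\ge2$. If $R_\infty(\rho_0\|\Pi)\le\ln M$, then
$$\operatorname{TV}(\rho_T,\Pi)\le M\operatorname{mix}(T),\qquad R_q(\rho_T\|\Pi)\le qM^q\operatorname{mix}(T).$$
For $q<q'<\infty$ we have $R_q(\rho_T\|\Pi)\le16\,e^{R_{q'}(\rho_0\|\Pi)}\operatorname{mix}(T)^{1/q-1/q'}$.

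Thus Rényi error $\varepsilon$ is reached by taking $r=\varepsilon/(3qM^q)$ in Theorem 3(1). The initial error enters the argument of $\beta$ as it does in [MFH+23], but $\beta$ now stands under a square root.

The next proposition shows that (H) holds far beyond log-concavity.

**Proposition 5.**

1. *(Convex measures.)* If $e^{V/(d+\nu)}$ is convex for some $\nu>0$, then (H) holds with $K=2(1+d/\nu)(1+2/\nu)$.
2. *(Products.)* If every factor of a product measure satisfies (H) with constant $K$, so does the product.
3. *(Drift criterion.)* Let $B$ be a ball, and let $C_B$ be the Poincaré constant of $\pi$ restricted to $B$. Suppose that a smooth $h\ge1$ and constants $a,b,\kappa\ge0$ satisfy
$$\mathcal Lh\le-1+b\mathbf 1_B,\qquad|\nabla h|^2\le ah,\qquad\nabla^2V\succeq-(\kappa/h)I .$$
Then (H) holds with $K=1+8\kappa(1+a)(1+bC_B)$.

The first part uses the Bochner calculus of negative effective dimension, as in [KM17]. The third is a second-order version of the Lyapunov argument of [BBCG08]. The proofs are in Appendix A.

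## 3 Exact Kinetic Samplers for Heavy-Tailed Targets

We now turn to two processes that can be simulated without discretization error. Both move by $\dot x=v$ and resample $v$ at rate $\gamma_t$.

- The *bouncy particle sampler* [BVD18] has standard Gaussian velocities. At rate $(v\cdot\nabla V)_+$ it replaces $v$ by $v-2(v\cdot\mathbf n)\mathbf n$, where $\mathbf n=\nabla V/|\nabla V|$.
- The *Zig-Zag process* [BFR19] has velocities uniform on $\{\pm1\}^d$. It flips $v_i$ at rate $(v_i\partial_iV)_+$.

For each process, $\Pi$ denotes the product of $\pi$ and its velocity law. Definition 2 and Corollary 4 apply unchanged.

**Theorem 6.** Assume (WPI) and (H). The bouncy particle sampler satisfies Theorem 3 with $18dK$ in place of $K$.

Start it from a position with density at most $M$ relative to $\pi$, and an independent standard Gaussian velocity. For $0<r<1/4$ and $q\ge2$, it reaches $\operatorname{TV}\le Mr$ and $R_q\le qM^qr$ with an expected number of gradient queries
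$$O\Big(d\sqrt{KL}\,\ln(3M)\int_{r/16}^{1/8}\sqrt{\beta(s)}\,\frac{ds}s+dK\ln(1/r)\Big).$$

### 3.1 Examples

We say that $V$ has *regular tails of order* $\alpha\in[0,1)$ if, for all large $|x|$,
$$|\nabla V|\le C|x|^{\alpha-1},\qquad\nabla^2V\succeq-C|x|^{\alpha-2}I,\qquad
\begin{cases}x\cdot\nabla V\ge c|x|^\alpha,&\alpha>0,\\ |x\cdot\nabla V-d-\nu|\le C/|x|,&\alpha=0,\end{cases}\tag{$\mathrm T_\alpha$}$$
where $\nu>0$. Nothing is required on bounded sets, so the target may have many modes. In statements under $(\mathrm T_\alpha)$, implicit constants depend on $V$, and $r$ is sufficiently small.

**Proposition 7.** Under $(\mathrm T_\alpha)$, Theorem 3 holds for all three kinetic samplers with a finite $K$. One can take $\beta(r)=Cr^{-2/\nu}$ if $\alpha=0$, and $\beta(r)=C\ln(1/r)^{2(1-\alpha)/\alpha}$ if $\alpha>0$.

#### 3.1.1 Sub-linear tails

The model case is $V=\langle x\rangle^\alpha$. Proposition 7 gives $T_*(r)\lesssim\ln(1/r)^{1/\alpha}$, which is optimal for the Zig-Zag process (Theorem 11). The kinetic diffusion can do better, because a particle of energy $E$ travels at speed about $\sqrt E$.

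**Theorem 8.** Assume $(\mathrm T_\alpha)$ with $0<\alpha<1$, and put $\ell=\ln(1/r)$. For (KLD),
$$T_*(r)\lesssim\begin{cases}\ell^{(2-\alpha)/(2\alpha)},&\alpha<2/3,\\ \ell\ln\ell,&\alpha=2/3,\\ \ell,&\alpha>2/3.\end{cases}$$
A single schedule on $[0,\infty)$ achieves this for all $r$. In particular, it has $\operatorname{mix}(t)\le Ce^{-ct}$ when $\alpha>2/3$.

The schedule alternates frequent short phases with rare long phases of low friction. Its recursive shape resembles the restart sequence of [LSZ93]. Long trajectories are also known to help idealized Hamiltonian Monte Carlo on one-dimensional heavy tails, when cost is counted in iterations [LBBG19]. Theorem 8 counts elapsed time.

#### 3.1.2 Logarithmic tails and convex measures

The model case is the Student-t law $\pi_\nu\propto\langle x\rangle^{-(d+\nu)}$. It satisfies both $(\mathrm T_0)$ and the hypothesis of Proposition 5(1). Finite mixtures of its invertible affine images also satisfy $(\mathrm T_0)$.

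**Corollary 9.**

1. Under $(\mathrm T_0)$, all three kinetic samplers have $T_*(r)\lesssim r^{-1/\nu}$.
2. If $e^{V/(d+\nu)}$ is convex and $m$ is the median of $|x|$ under $\pi$, then (KLD) has $T_*(r)\le C_\nu\sqrt d\,m\,r^{-1/\nu}$.

In these cases the first half of our schedule decays like $K/t$, as in Nesterov's equation [SBC16].

For $\pi_\nu$, Theorem 6 gives total variation error $\varepsilon$ after $O_\nu(d^{5/2}(M/\varepsilon)^{1/\nu}\ln(3M))$ expected queries. A Gaussian start has finite $M$. By comparison, (LD) and the proximal sampler with a Gaussian oracle need order $\varepsilon^{-2/\nu}$ [HMBE24].

## 4 Lower Bounds via Slowly Varying Observables

The lower bounds of [MFH+23] follow one moment of the process and show that it changes slowly. We do the same with bounded observables, so no moments of $\pi$ are needed.

**Theorem 10.** For every target and $0<r<1/8$, we have $T_{\rm LD}(r)\ge\beta_*(r)$. Each of the three kinetic samplers satisfies
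$$T_*(r)\ge\sqrt{2\beta_*(r)} .$$
If $\gamma_t\ge\gamma_0>0$ for all $t$, then $\operatorname{mix}(T)\le r$ forces $T\ge2\gamma_0\beta_*(2r)$.

The displayed bound extends the square-root barrier of [EL24] to weak Poincaré inequalities. The last assertion explains why analyses with fixed friction found no speed-up.

### 4.1 Optimal Rates for Heavy Tails

**Theorem 11 (Phase transition).** Assume $(\mathrm T_\alpha)$ and put $\ell=\ln(1/r)$. The time needed to reach $\operatorname{mix}\le r$ obeys the following bounds.

| Tail | (LD), or (KLD) with $\gamma_t\ge\gamma_0>0$ | (KLD), best schedule |
|---|---|---|
| $\alpha=0$ | $\gtrsim r^{-2/\nu}$ | $\asymp r^{-1/\nu}$ |
| $0<\alpha<2/3$ | $\gtrsim\ell^{(2-\alpha)/\alpha}$ | $\asymp\ell^{(2-\alpha)/(2\alpha)}$ |
| $\alpha=2/3$ | $\gtrsim\ell^2$ | $\gtrsim\ell$ and $\lesssim\ell\ln\ell$ |
| $2/3<\alpha<1$ | $\gtrsim\ell^{(2-\alpha)/\alpha}$ | $\lesssim\ell$ |

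Constants in the middle column may also depend on $\gamma_0$. For $\alpha=0$, the bouncy particle and Zig-Zag samplers also have $T_*(r)\asymp r^{-1/\nu}$. For $\alpha>0$, the Zig-Zag process has $T_*(r)\asymp\ell^{1/\alpha}$.

Theorems 3 and 10 differ by a factor $\sqrt K$, which Proposition 5(1) bounds by $C_\nu\sqrt d$. Our last result shows that this factor is necessary.

**Theorem 12.** Let $\nu>0$. For (KLD) with target $\pi_\nu$, all $d\ge1$ and all $r\le c_\nu$,
$$\beta_*(r)\asymp d\,r^{-2/\nu}\qquad\text{and}\qquad T_*(r)\asymp d\,r^{-1/\nu},$$
with constants depending only on $\nu$.

The obstruction is energy. Doubling $|x|$ costs energy of order $d$, while one refreshment of the velocity supplies only order $\sqrt d$.

## 5 Conclusion

The square-root speed-up needs neither log-concavity nor a Poincaré inequality. A weak Poincaré inequality and a scale-invariant Hessian bound suffice, provided that the friction is matched to the length scale being explored. The resulting rates are optimal for regular polynomial tails. For stretched exponential tails, a multiscale schedule is optimal when $\alpha<2/3$ and converges exponentially when $\alpha>2/3$.

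Some questions remain. At $\alpha=2/3$ our bounds differ by $\ln\ln(1/r)$, and for $\alpha>2/3$ we do not exclude faster than exponential convergence. We also make no claim that the dimension dependence of the query bound is optimal.

## References

- [ADW21] C. Andrieu, P. Dobson, A. Q. Wang. Subgeometric hypocoercivity for piecewise-deterministic Markov process Monte Carlo methods. *Electron. J. Probab.*, 2021.
- [BBCG08] D. Bakry, F. Barthe, P. Cattiaux, A. Guillin. A simple proof of the Poincaré inequality for a large class of probability measures. *Electron. Commun. Probab.*, 2008.
- [BFR19] J. Bierkens, P. Fearnhead, G. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. *Ann. Statist.*, 2019.
- [BGL14] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.
- [BM24] M. Brešar, A. Mijatović. Subexponential lower bounds for $f$-ergodic Markov processes. *Probab. Theory Related Fields*, 2024.
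- [BN26] A. Borkowski, N. Nüsken. The Fenchel game of underdamped Langevin dynamics: insights into accelerated convergence. arXiv:2609.07812.
- [Bob07] S. Bobkov. Large deviations and isoperimetry over convex probability measures with heavy tails. *Electron. J. Probab.*, 2007.
- [BSWW24] G. Brigati, G. Stoltz, A. Q. Wang, L. Wang. Explicit convergence rates of underdamped Langevin dynamics under weighted and weak Poincaré–Lions inequalities. arXiv:2407.16033.
- [BVD18] A. Bouchard-Côté, S. Vollmer, A. Doucet. The bouncy particle sampler. *J. Amer. Statist. Assoc.*, 2018.
- [Cao19] C. Cao. The kinetic Fokker–Planck equation with weak confinement force. *Commun. Math. Sci.*, 2019.
- [CCRZ26] F. Chen, S. Chewi, A. Rakhlin, M. S. Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022.
- [CLW23] Y. Cao, J. Lu, L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. *Arch. Ration. Mech. Anal.*, 2023.
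- [DMS15] J. Dolbeault, C. Mouhot, C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. *Trans. Amer. Math. Soc.*, 2015.
- [EL24] A. Eberle, F. Lörler. Non-reversible lifts of reversible diffusion processes and relaxation times. *Probab. Theory Related Fields*, 2024.
- [FLL26] Z. Fan, B. Li, J. Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. arXiv:2604.10068.
- [FNZ26] Q. Feng, H. M. Nguyen, L. Zhu. Underdamped anchored Langevin dynamics. arXiv:2610.36470.
- [GW19] M. Grothaus, F.-Y. Wang. Weak Poincaré inequalities for convergence rate of degenerate diffusion processes. *Ann. Probab.*, 2019.
- [HMBE24] Y. He, A. Mousavi-Hosseini, K. Balasubramanian, M. A. Erdogdu. A separation in heavy-tailed sampling: Gaussian vs. stable oracles for proximal samplers. *NeurIPS*, 2024.
- [HN05] B. Helffer, F. Nier. *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*. Springer, 2005.
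- [LBBG19] S. Livingstone, M. Betancourt, S. Byrne, M. Girolami. On the geometric ergodicity of Hamiltonian Monte Carlo. *Bernoulli*, 2019.
- [LSZ93] M. Luby, A. Sinclair, D. Zuckerman. Optimal speedup of Las Vegas algorithms. *Inform. Process. Lett.*, 1993.
- [LW22] J. Lu, L. Wang. On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms. *Ann. Appl. Probab.*, 2022.
- [LZ88] T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque*, 1988.
- [MFH+23] A. Mousavi-Hosseini, T. Farghly, Y. He, K. Balasubramanian, M. A. Erdogdu. Towards a complete analysis of Langevin Monte Carlo: beyond Poincaré inequality. *COLT*, 2023.
- [MFY26] F. Milinanni, T. Farghly, J. Yang. Rapid mixing of stereographic MCMC for heavy-tailed sampling. arXiv:2610.18513.
- [MSH02] J. Mattingly, A. Stuart, D. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. *Stochastic Process. Appl.*, 2002.
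- [RW01] M. Röckner, F.-Y. Wang. Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.*, 2001.
- [SBC16] W. Su, S. Boyd, E. Candès. A differential equation for modeling Nesterov's accelerated gradient method. *J. Mach. Learn. Res.*, 2016.
- [VR22] G. Vasdekis, G. Roberts. A note on the polynomial ergodicity of the one-dimensional Zig-Zag process. *J. Appl. Probab.*, 2022.

## A Proofs of Sections 2 and 3

### A.1 Proof of Theorem 3

We treat the three samplers together. Write the generator as $\mathcal G=\mathcal T+\gamma_t\mathcal S$. For (KLD),
$$\mathcal T=v\cdot\nabla_x-\nabla V\cdot\nabla_v,\qquad\mathcal S=\Delta_v-v\cdot\nabla_v.$$
For the other two, $\mathcal S=\mathsf P-I$. A direct computation gives, for $w\in C_c^\infty(\mathbb R^d)$,
$$\mathcal Gw=v\cdot\nabla w,\qquad\mathcal G(v\cdot\nabla w)=\mathcal Lw+\mathcal Nw-\gamma_t\,v\cdot\nabla w, \tag{1}$$
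where $\mathsf P\mathcal Nw=0$ and
$$\mathcal Nw=v^\top\nabla^2w\,v-\Delta w+\begin{cases}0&\text{(KLD)},\\ \big(1-2(v\cdot\mathbf n)_+^2\big)\,\nabla V\cdot\nabla w&\text{(bouncy particle)},\\ -\sum_iv_i|\partial_iV|\,\partial_iw&\text{(Zig-Zag)}.\end{cases}$$
The proof uses (H) only through
$$\|\mathcal Nw\|^2\le2K\|\mathcal Lw\|^2. \tag{H′}$$
For (KLD), $\|\mathcal Nw\|^2=2\|\nabla^2w\|^2$, so (H′) is exactly (H).

For the stationary process and a bounded centered $f$, let $u_t=\mathbb E[f(Z_0)\mid Z_t=\cdot\,]$. Its basic properties are collected in Lemma 15.

**Lemma 13.** Assume (WPI) and (H′). Let $\gamma=\sqrt{K/\beta(r)}$ and $\operatorname{Osc}u_0\le1$. Then
$$\|u_t\|^2\le2e^{-\gamma t/(14K)}\|u_0\|^2+2r .$$

**Proof.** Put $A=-\mathcal L$ and $\lambda=1/\beta(r)$, so that $\gamma^2=K\lambda$. At each time define
$$\varrho=\mathsf Pu,\qquad j=\mathsf P(vu),\qquad w=(\lambda+A)^{-1}\varrho,$$
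$$Y^2=\langle\varrho,Aw\rangle=\|Aw\|^2+\lambda\|\nabla w\|^2 .$$
Bessel's inequality gives $\|j\|\le\|u^\perp\|$.

*Step 1: the weak Poincaré inequality.* The operator $\lambda(\lambda+A)^{-1}$ is Markov and preserves $\pi$. Hence $\lambda w$ is centered and has oscillation at most $1$. By (WPI), $\|\lambda w\|^2\le\lambda\|\nabla w\|^2+r$. Therefore
$$\|\varrho\|^2=\|\lambda w\|^2+2\lambda\|\nabla w\|^2+\|Aw\|^2\le3Y^2+r. \tag{2}$$

*Step 2: the corrector.* Let $\mathcal Bu=v\cdot\nabla w$ and $F(t)=\langle u_t,\mathcal Bu_t\rangle=\langle j,\nabla w\rangle$. The spectral theorem gives $\|\nabla w\|\le\|\varrho\|/(2\sqrt\lambda)$, so
$$|F|\le\|u\|^2/(4\sqrt\lambda).$$
The adjoint $\mathcal B^*u$ is the function $\tilde w\in H^1(\pi)$ such that
$$\lambda\langle\tilde w,\phi\rangle+\langle\nabla\tilde w,\nabla\phi\rangle=\langle j,\nabla\phi\rangle\qquad\text{for all }\phi\in H^1(\pi).$$
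In particular $\|\nabla\tilde w\|\le\|j\|$.

The space $C_c^\infty$ is dense in $H^1(\pi)$ and is a core for $A$ [BGL14, §3.2]. By (1) and (H′), the weak equation of Lemma 15(3) therefore extends to the test functions $\mathcal Bu$ and $\mathcal B^*u$, and the operators $\mathcal G\mathcal B$ and $\mathcal G\mathcal B^*$ are bounded. It follows that $F$ is $C^1$, with
$$F'=-Y^2+\langle u^\perp,\mathcal Nw\rangle-\gamma\langle j,\nabla w\rangle+\langle j,\nabla\tilde w\rangle .$$
The two middle terms sum to at most
$$\|u^\perp\|\big(\sqrt{2K}\|Aw\|+\sqrt{K\lambda}\|\nabla w\|\big)\le\sqrt{3K}\,Y\|u^\perp\| .$$
The last term is at most $\|u^\perp\|^2$. Since $K\ge1$,
$$F'\le-\tfrac12Y^2+\tfrac52K\|u^\perp\|^2. \tag{3}$$

*Step 3: decay.* Set $\mathcal E=\|u\|^2+\gamma F/(2K)$. The bound on $|F|$ gives $\frac78\|u\|^2\le\mathcal E\le\frac98\|u\|^2$. By Lemma 15(2), (3) and (2), in the sense of distributions,
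$$\mathcal E'\le-\frac{3\gamma}4\|u^\perp\|^2-\frac\gamma{4K}Y^2\le-\frac\gamma{12K}\big(\|u\|^2-r\big)\le-\frac{2\gamma}{27K}\Big(\mathcal E-\frac98r\Big).$$
Grönwall's lemma proves the claim. ∎

**Proof of Theorem 3.** Let $f,g$ be centered, with oscillation at most $1$. By the Markov property,
$$\operatorname{Cov}(f(Z_0),g(Z_T))\le\big\|\mathbb E[f(Z_0)\mid Z_{T/2}]\big\|\;\big\|\mathbb E[g(Z_T)\mid Z_{T/2}]\big\| .$$
If the schedule is symmetric about $T/2$, Lemma 15(1) shows that the second factor obeys the same bounds as the first. It thus suffices to bound $\|u_{T/2}\|^2$, given $\|u_0\|^2\le1/4$.

For part 1, Lemma 13 gives $\|u_{T/2}\|^2\le r/2+2r$.

For part 2, let $n$ be the least integer with $4\cdot2^{-n}\le r$. For $k=3,\dots,n$, use friction $\sqrt{K/\beta(2^{-k})}$ for time $30\sqrt{K\beta(2^{-k})}$. Then repeat these stages in reverse order.

Let $e_k$ be the value of $\|u\|^2$ after stage $k$ of the first half, with $e_2=\|u_0\|^2$. Lemma 13 gives $e_k\le e_{k-1}/4+2\cdot2^{-k}$. By induction $e_k\le4\cdot2^{-k}$, so $\operatorname{mix}(T)\le r$. Finally, as $\beta$ is non-increasing,
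$$T=60\sqrt K\sum_{k=3}^n\sqrt{\beta(2^{-k})}\le\frac{60\sqrt K}{\ln2}\int_{r/16}^{1/8}\sqrt{\beta(s)}\,\frac{ds}s .\qquad∎$$

### A.2 Proof of Corollary 4

Let $f=d\rho_0/d\Pi$. Then $g=d\rho_T/d\Pi$ equals $\mathbb E[f(Z_0)\mid Z_T=\cdot\,]$ for the stationary process.

Suppose $f\le M$. The definition of $\operatorname{mix}$ gives the total variation bound. Also $0\le g\le M$, so $\|g-1\|^2\le M\|g-1\|_1\le2M^2\operatorname{mix}(T)$. Taylor's formula gives
$$\Pi(g^q)\le1+\tfrac12q(q-1)M^{q-2}\|g-1\|^2,$$
and the bound on $R_q$ follows.

For the last claim, consider the map $f\mapsto\mathbb E[f(Z_0)\mid Z_T]-\Pi f$ on complex functions. It has norm at most $8\operatorname{mix}(T)$ from $L^\infty$ to $L^1$, and at most $2$ on every $L^p$. The Riesz–Thorin theorem gives
$$\|g-1\|_q\le8\operatorname{mix}(T)^{1/q-1/q'}\|f\|_{q'}.$$
It remains to use $R_q(\rho_T\|\Pi)\le2\|g-1\|_q$ and $\|f\|_{q'}\le e^{R_{q'}(\rho_0\|\Pi)}$. ∎

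### A.3 Proof of Proposition 5

The integrated Bochner formula reads
$$\|\mathcal Lw\|^2=\|\nabla^2w\|^2+\int\nabla w^\top\nabla^2V\,\nabla w\,d\pi. \tag{4}$$

*Part 1.* The hypothesis says that $\nabla^2V\succeq-\nabla V\nabla V^\top/(d+\nu)$. Hence
$$\|\nabla^2w\|^2\le\|\mathcal Lw\|^2+\frac{\|\nabla V\cdot\nabla w\|^2}{d+\nu}.$$
We have $\nabla V\cdot\nabla w=\Delta w-\mathcal Lw$ and $(\Delta w)^2\le d|\nabla^2w|^2$. Young's inequality with parameter $\nu/(2d)$ gives
$$\|\nabla V\cdot\nabla w\|^2\le(d+\nu/2)\|\nabla^2w\|^2+(1+2d/\nu)\|\mathcal Lw\|^2 .$$
Combining the two displays, we get $\frac\nu{2(d+\nu)}\|\nabla^2w\|^2\le(1+\frac2\nu)\|\mathcal Lw\|^2$.

*Part 2.* Let $\nabla_i$ and $\mathcal L_i$ act on the $i$-th factor. For $i\ne k$, integration by parts gives $\|\nabla_i\nabla_kw\|^2=\langle\mathcal L_iw,\mathcal L_kw\rangle$. For $i=k$, the hypothesis gives $\|\nabla_i^2w\|^2\le K\|\mathcal L_iw\|^2$. Sum over $i,k$ and use $K\ge1$.

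*Part 3.* Put $\bar h=h+bC_B$ and $z=(w-c_0)/\bar h$, where the constant $c_0$ is chosen so that $\int_Bz\,d\pi=0$. Then
$$\begin{aligned}-\langle\mathcal Lw,z\rangle&=\int\bar h|\nabla z|^2d\pi+\frac12\int\nabla h\cdot\nabla(z^2)\,d\pi\\&\ge\int\bar h|\nabla z|^2d\pi+\frac12\|z\|^2-\frac b2\int_Bz^2d\pi .\end{aligned}$$
The last integration by parts is justified by cutoffs. Indeed, $z=-c_0/\bar h$ outside a compact set, so $z^2\nabla h$ and $\nabla h\cdot\nabla(z^2)$ are bounded.

Let $X=\int(\bar h|\nabla z|^2+z^2)\,d\pi$. By the Poincaré inequality on $B$ and $\bar h\ge bC_B$, the right side above is at least $X/2$. The left side is at most $\|\mathcal Lw\|\sqrt X$. Hence $X\le4\|\mathcal Lw\|^2$.

Now $|\nabla w|^2/\bar h\le2\bar h|\nabla z|^2+2az^2$ and $\bar h\le(1+bC_B)h$. Therefore
$$\int\frac{|\nabla w|^2}h\,d\pi\le8(1+a)(1+bC_B)\|\mathcal Lw\|^2. \tag{5}$$
Insert this in (4). ∎

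### A.4 Proof of Theorem 6

The variable $2(v\cdot\mathbf n)_+^2$ has mean $1$ and variance $5$. By (H),
$$\|\nabla V\cdot\nabla w\|=\|\Delta w-\mathcal Lw\|\le2\sqrt{dK}\|\mathcal Lw\|.$$
Thus $\|\mathcal Nw\|\le(\sqrt2+2\sqrt5)\sqrt{dK}\|\mathcal Lw\|$, and (H′) holds with constant $18dK$. Use the schedule of Theorem 3(2). It has $\int\gamma_t\,dt=O(dK\ln(1/r))$, and Corollary 4 gives the stated errors.

We simulate the process by thinning. Put $\tau=(Ld)^{-1/2}$, and query the gradient at every multiple of $\tau$, every refreshment and every proposed bounce. If the state after a query is $(x,v)$, propose bounces at rate $(v\cdot\nabla V(x))_++L|v|^2\tau$ until the next query. This rate dominates the true one and exceeds it by at most $2L|v|^2\tau$. Bounces preserve $|v|$, so $\mathbb E|v_t|^2=d$ and the mean excess is at most $2\sqrt{Ld}$.

It remains to bound the true bounce rate. Smoothness gives $-V(x)+s\cdot\nabla V(x)\le-V(x-s)+L|s|^2/2$, and hence $\pi(e^{s\cdot\nabla V})\le e^{L|s|^2/2}$. With $\theta=(2Ld)^{-1/2}$ this yields
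$$\Pi(e^{\theta v\cdot\nabla V})\le\big(1-\tfrac1{2d}\big)^{-d/2}\le2.$$
The density of $Z_t$ relative to $\Pi$ is at most $M$. Jensen's inequality therefore bounds the mean bounce rate by $\theta^{-1}\ln(3M)$.

The expected number of queries is thus $O(1+\int\gamma_t\,dt+\sqrt{Ld}\,T\ln(3M))$. Substitute the bound on $T$. ∎

### A.5 Proofs of Proposition 7 and Corollary 9

**Proof of Proposition 7.** For large $|x|$,
$$\mathcal L\langle x\rangle^{2-\alpha}\le(2-\alpha)\langle x\rangle^{-\alpha}(d-x\cdot\nabla V)\le-c.$$
So Proposition 5(3) applies with $h=C\langle x\rangle^{2-\alpha}$. This gives (H) and (5), and hence (H′) for (KLD) and the bouncy particle sampler.

Next let $\Psi=x\langle x\rangle^{\alpha-2}$. Outside a ball $B$ we have $\Psi\cdot\nabla V-\operatorname{div}\Psi\ge c\langle x\rangle^{2\alpha-2}$. Integration by parts gives
$$\int g^2(\Psi\cdot\nabla V-\operatorname{div}\Psi)\,d\pi=2\int g\,\Psi\cdot\nabla g\,d\pi .$$
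Since $|\Psi|\le\langle x\rangle^{\alpha-1}$, Young's inequality yields
$$\int g^2\langle x\rangle^{2\alpha-2}d\pi\le C\|\nabla g\|^2+C\int_Bg^2d\pi\qquad(g\in H^1(\pi)). \tag{6}$$
Take $g=\partial_iw$ and use (H) and (5). This gives $\int|\nabla V|^2|\nabla w|^2d\pi\le C\|\mathcal Lw\|^2$, which proves (H′) for the Zig-Zag process.

The weak Poincaré estimates are standard [RW01], and they follow from (6). Let $g$ be $f$ minus its $\pi$-mean on $B$, and use the Poincaré inequality on $B$. For $R\ge1$,
$$\operatorname{Var}_\pi f\le CR^{2-2\alpha}\|\nabla f\|^2+\pi(|x|>R)\operatorname{Osc}(f)^2 .$$
Integrating $(\mathrm T_\alpha)$ along rays bounds the tail by $CR^{-\nu}$ if $\alpha=0$, and by $Ce^{-cR^\alpha}$ otherwise. Choose $R$ so that this bound equals $r$. ∎

**Proof of Corollary 9.** Part 1 follows from Proposition 7.

For part 2 we use Bobkov's isoperimetric inequality [Bob07]: under the stated convexity, every Borel set $S$ has $\pi$-perimeter at least
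$$(c_\nu/m)\min\{\pi(S),1-\pi(S)\}^{1+1/\nu}.$$
Let $f$ have median zero. Apply the coarea formula to $f_+^2$ and $f_-^2$, using $p\le r^{-1/\nu}p^{1+1/\nu}+r$ for $p\ge0$. This gives
$$\|f\|^2\le C_\nu mr^{-1/\nu}\|f\|\|\nabla f\|+r\operatorname{Osc}(f)^2 .$$
By Young's inequality, (WPI) holds with $\beta(r)=C_\nu m^2r^{-2/\nu}$. Apply Theorem 3(2) and Proposition 5(1). ∎

### A.6 Proof of Theorem 8

Add a constant to $V$ so that $V\ge1$, and let $H=V+|v|^2/2$. By $(\mathrm T_\alpha)$, we have $V\asymp\langle x\rangle^\alpha$ and $x\cdot\nabla V\ge c_0V-C$ for some $c_0\in(0,1]$. Put $\chi=1/\alpha-1/2>0$.

The following lemma uses the classical modified energy [MSH02], with the friction tuned to the energy level.

**Lemma 14 (Cooling).** There are constants $c,c_1,C>0$ with the following property. Let $E\ge E'\ge1$, $\gamma=E^{-\chi}$ and $\tau=(c_1\gamma)^{-1}\ln(8E/E')$. If $H(Z_0)\le E$, then
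$$\mathbb P(H(Z_\tau)>E')\le Ce^{-cE'} .$$

**Proof.** Stop the process at the first time $\zeta$ at which $H=8E$. On $\{H\le8E\}$ we have $\gamma|x|\le C\gamma H^{1/\alpha}\le C\sqrt H$.

Let $G=H+\delta\gamma\,x\cdot v$. For a small constant $\delta$, on the same set, $H/2\le G\le2H$ and $|\nabla_vG|^2\le CH$. Moreover,
$$\gamma^{-1}\mathcal GG=d-(1-\delta)|v|^2-\delta\,x\cdot\nabla V-\delta\gamma\,x\cdot v\le C-\tfrac12\delta c_0H,$$
where we used $\delta\gamma|x||v|\le|v|^2/4+C\delta^2H$.

Since $\mathcal Ge^{\theta G}=\theta e^{\theta G}(\mathcal GG+\theta\gamma|\nabla_vG|^2)$, there are $\bar\theta,c_1>0$ such that
$$\mathcal Ge^{\theta G}\le\theta\gamma(C-c_1G)e^{\theta G}\qquad\text{on }\{H\le8E\},\text{ for }0<\theta\le\bar\theta. \tag{7}$$
Take $\theta=\bar\theta$, and note that $G(Z_0)\le2E$ and $G(Z_\zeta)\ge4E$. Optional stopping gives
$$\mathbb P(\zeta\le\tau)\le e^{C\gamma\tau-2\bar\theta E}\le Ce^{-\bar\theta E},$$
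because $\gamma\tau\le c_1^{-1}\ln(8E)$.

Next take $\theta_t=\bar\theta e^{-c_1\gamma(\tau-t)}$. By (7), $(\partial_t+\mathcal G)e^{\theta_tG}\le C\theta_t\gamma e^{\theta_tG}$. Also $\int_0^\tau\theta_t\gamma\,dt\le\bar\theta/c_1$ and $\theta_0G(Z_0)\le\bar\theta E'/4$. Hence
$$\mathbb E[e^{\bar\theta G(Z_\tau)};\,\zeta>\tau]\le Ce^{\bar\theta E'/4}.$$
Markov's inequality and $G\ge H/2$ finish the proof. ∎

We also need a bound on energy growth. We have $\mathcal Ge^{H/2}\le\frac12\gamma_td\,e^{H/2}$. So for any schedule with total friction $\Gamma=\int_0^T\gamma_t\,dt$ and any deterministic start,
$$\mathbb Ee^{H(Z_T)/2}\le e^{H(Z_0)/2+d\Gamma/2}. \tag{8}$$

**The schedule.** Let $E_k=2^kE_0$. We construct finite schedules $\mathfrak B_k$. Let $q_k$ be the largest total variation distance between the laws obtained by running $\mathfrak B_k$ from two points of $\{H\le E_k\}$. We prove that
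$$q_k\le\tfrac12e^{-2^k}. \tag{9}$$
First choose $E_0$ large, depending only on the constants of Lemma 14.

The schedule $\mathfrak B_0$ starts with friction $1$ for unit time. By Hörmander's theorem, the resulting transition density is jointly continuous. By Scheffé's lemma, the densities relative to $\Pi$ started from the compact set $\{H\le E_0\}$ form a compact subset of $L^1(\Pi)$. They are therefore uniformly integrable.

By Proposition 7 we can append a schedule with arbitrarily small $\operatorname{mix}$. Truncating the densities at a large level then gives (9) for $k=0$.

Now fix $D\ge2$. Let $\mathfrak C_k$ be the phase of Lemma 14 with $E=DE_k$ and $E'=E_k$, and define by concatenation
$$\mathfrak B_{k+1}=(\mathfrak C_k,\ \mathfrak B_k,\ \mathfrak C_k,\ \mathfrak B_k).$$
Each $\mathfrak C_k$ has total friction $\Lambda=c_1^{-1}\ln(8D)$. So $\mathfrak B_k$ has total friction at most $2^k(\Gamma_0+2\Lambda)$, where $\Gamma_0$ is that of $\mathfrak B_0$.

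Since $\Lambda$ is logarithmic in $D$, we can choose $D$ with $D\ge3+d(\Gamma_0+2\Lambda)/E_0$. Then (8) shows that $\mathfrak B_k$, started in $\{H\le E_k\}$, ends in $\{H\le DE_k\}$ with probability at least $1-e^{-E_k}$.

**The induction.** Run two copies of $\mathfrak B_{k+1}$ from points of $\{H\le E_{k+1}\}$. Couple their endpoints maximally over each occurrence of $\mathfrak B_k$, and keep them together once they meet.

By Lemma 14 and the preceding paragraph, both copies have energy at most $E_k$ at the start of both occurrences, except with probability $Ce^{-cE_k}$. These constants do not depend on $D$ or $E_0$. Therefore
$$q_{k+1}\le q_k^2+Ce^{-cE_02^k}.$$
For large $E_0$ the last term is at most $\frac14e^{-2^{k+1}}$ for all $k$. This proves (9).

As $\Pi(H>E)\le Ce^{-E/2}$, the schedule $\mathfrak B_k$ has
$$\operatorname{mix}\le q_k+2\Pi(H>E_k)\le Ce^{-2^k}.$$
Its duration satisfies $T_{k+1}\le2T_k+C2^{k\chi}$. Thus $T_k\lesssim2^{k\chi}$ if $\chi>1$, $T_k\lesssim(k+1)2^k$ if $\chi=1$, and $T_k\lesssim2^k$ if $\chi<1$. Since $\chi=1$ exactly when $\alpha=2/3$, choosing $2^k\asymp\ell$ gives the three bounds.

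For a single schedule, concatenate $\mathfrak B_0,\mathfrak B_1,\dots$. The total time up to the end of $\mathfrak B_k$ is $O(T_k)$. By the Markov property, $\operatorname{mix}$ over an interval is at most $\operatorname{mix}$ over any subinterval. ∎

## B Proofs of Section 4

### B.1 Proof of Theorem 10

Let $f\in H^1(\pi)$ be smooth, bounded and centered; general $f$ follow by approximation. Put $\Phi(t)=\mathbb E[f(x_0)f(x_t)]$ in stationarity. If $\operatorname{mix}(T)\le r$, then
$$\operatorname{Var}_\pi f\le\Phi(0)-\Phi(T)+r\operatorname{Osc}(f)^2 .$$

For (LD), the spectral theorem gives $\Phi(0)-\Phi(T)\le T\|\nabla f\|^2$. Hence $\beta_*(r)\le T$.

For a kinetic sampler,
$$\Phi(0)-\Phi(T)=\frac12\mathbb E\Big(\int_0^Tv_t\cdot\nabla f(x_t)\,dt\Big)^2\le\frac{T^2}2\|\nabla f\|^2 .$$
Hence $\beta_*(r)\le T^2/2$.

Finally, $\Phi'=\langle u_t^\perp,v\cdot\nabla f\rangle$. If $\gamma_t\ge\gamma_0$, Lemma 15(2) and the Cauchy–Schwarz inequality give
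$$\Phi(0)-\Phi(T)\le\sqrt{\frac T{2\gamma_0}}\,\|f\|\|\nabla f\|\le\frac12\|f\|^2+\frac T{4\gamma_0}\|\nabla f\|^2 .$$
Hence $\beta_*(2r)\le T/(2\gamma_0)$. ∎

### B.2 Proof of Theorem 11

The upper bounds were proved in Appendix A.

If $\alpha=0$, then $\pi(|x|>R)\asymp R^{-\nu}$. A function rising from $0$ to $1$ on $R\le|x|\le2R$ has variance of order $R^{-\nu}$ and $\|\nabla f\|^2\lesssim R^{-\nu-2}$. So $\beta_*(r)\gtrsim r^{-2/\nu}$, and Theorem 10 applies.

Let $\alpha>0$ and $R,T\ge1$. Testing with the indicators of $\{|x|\le1\}$ and $\{|x|<R+1\}$ gives
$$\operatorname{mix}(T)\ge ce^{-CR^\alpha}-\mathbb P(|x_T-x_0|\ge R). \tag{10}$$
We bound the displacement in three cases. In each, $C'$ is a large constant.

*Zig-Zag.* Here $|x_T-x_0|\le\sqrt d\,T$. Taking $R=C'T$ gives $\operatorname{mix}(T)\ge ce^{-CT^\alpha}$.

*(KLD), any schedule.* The vector $(x_T-x_0)/T$ is an average of standard Gaussian vectors. Jensen's inequality bounds the probability in (10) by $2^{d/2}e^{-R^2/(4T^2)}$. Taking $R=C'T^{2/(2-\alpha)}$ gives
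$$\operatorname{mix}(T)\ge c\exp(-CT^{2\alpha/(2-\alpha)}).$$

*Friction bounded below.* We use the forward–backward decomposition of [LZ88]. On an interval of constant friction $\gamma$, write the velocity equation for the process and for its reversal from Lemma 15(1), and subtract. The force and the velocity increments cancel. The displacement is therefore $(2\gamma)^{-1/2}$ times the difference of a forward and a backward Brownian increment.

Summing over intervals, $x_T-x_0$ is a difference of two Gaussian vectors, each with covariance at most $T/(2\gamma_0)$ times the identity. The same argument applies to (LD), with $\gamma_0=1$. So the probability in (10) is at most $Ce^{-cR^2/T}$. Taking $R=C'T^{1/(2-\alpha)}$ gives
$$\operatorname{mix}(T)\ge c\exp(-CT^{\alpha/(2-\alpha)}).\qquad∎$$

### B.3 Proof of Theorem 12

All constants in this proof depend only on $\nu$. By Lemma 16, the median of $|x|$ is $O(\sqrt d)$. Corollary 9(2) and its proof then give both upper bounds.

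**Test functions.** Put
$$n=d+\nu,\qquad s=\ln\langle x\rangle,\qquad p=v\cdot\nabla s,\qquad y=|v|^2-d,$$
so that $V=ns$. Direct computation gives $\mathcal Sp=-p$, $\mathcal Sy=-2y$ and
$$\mathcal Ts=p,\qquad\mathcal Ty=-2np,\qquad\mathcal Tp=e^{-2s}(y-\nu+ne^{-2s})-2p^2. \tag{11}$$

Let $R\ge C\sqrt d$, $\eta=(\sqrt d/R)^\nu$ and $\omega=\sqrt d/R$. Let $f=F(s)$, where $F$ is a translate of a fixed smooth function and rises from $0$ to $1$ on $[\ln R,\ln R+1]$. By Lemma 16,
$$\operatorname{Var}_\pi f\asymp\eta,\qquad\|\nabla f\|^2\lesssim\eta/R^2.$$
Choose $R$ so that $r$ is a sufficiently small constant multiple of $\eta$. Then $R\asymp\sqrt d\,r^{-1/\nu}$ and $\beta_*(r)\gtrsim R^2$, which is the first lower bound.

It remains to show that $T_*(r)\gtrsim R\sqrt d$. For bounded $d$ this follows from Theorem 10, so we may assume that $d$ is large.

For $k\ge0$, define
$$G_k(s)=F'(s)\,(R^2e^{-2s}/2)^k,\qquad a_k=R\,G_k(s)\,p,\qquad b_k=G_k(s)\,y/\sqrt d .$$
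The functions $G_k$ and $G_k'$ are bounded uniformly in $k$. They are supported on a set of $\pi$-measure $O(\eta)$, on which $|\nabla s|\le1/R$ and $ne^{-2s}\lesssim1$. Hence $\|a_k\|,\|b_k\|\lesssim\sqrt\eta$, and (11) gives
$$\|\mathcal Ta_k-2\omega b_{k+1}\|+\Big\|\mathcal Tb_k+\frac{2n}d\,\omega a_k\Big\|\lesssim\frac{\sqrt\eta}R. \tag{12}$$

**Differential inequalities.** Fix any schedule and let $u_0=f-\pi f$. Define
$$N(t)=\sup_k\max\{|\langle u_t,a_k\rangle|,\ |\langle u_t,b_k\rangle|\}.$$
Since $\mathsf Pa_k=\mathsf Pb_k=0$, we have $N\lesssim\sqrt\eta\,\|u^\perp\|\lesssim\eta$. Lemma 15 and (12) show that $N$ is locally Lipschitz, with
$$\int_0^T\gamma_tN^2dt\lesssim\eta^2,\qquad|N'|\lesssim(\omega+\gamma_t)N+\eta/R. \tag{13}$$

The corrected observable $\tilde f=f+F'(s)y/(2n)$ is almost conserved by the Hamiltonian flow, since $\mathcal T\tilde f=F''(s)py/(2n)$. Put $\Phi(t)=\langle u_t,f\rangle$ and $\tilde\Phi(t)=\langle u_t,\tilde f\rangle$. Then
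$$|\Phi'|\le\frac NR,\qquad|\tilde\Phi-\Phi|\lesssim\frac N{\sqrt d},\qquad|\tilde\Phi'|\lesssim\frac{\gamma_tN}{\sqrt d}+\frac\eta{R\sqrt d}. \tag{14}$$

**One time block.** Split $[0,T]$ into $J=\lceil\omega T\rceil$ intervals of length at most $1/\omega$. For such an interval $I$, let $D_I=\int_I\gamma_tN^2dt$. We claim that the change of $\tilde\Phi$ across $I$ is
$$O\big(\sqrt{D_I/d}+\eta/d\big). \tag{15}$$

If $\int_I\gamma_t\,dt\le2$, this follows from the third bound in (14) and the Cauchy–Schwarz inequality.

Otherwise, every $t\in I$ is an endpoint of a subinterval of $I$ with total friction $1$. That subinterval contains a time at which $N^2\le D_I$. Grönwall's lemma and (13) then give
$$N(t)\lesssim\sqrt{D_I}+\eta/\sqrt d\qquad\text{for all }t\in I.$$
Now (15) follows from the first two bounds in (14), because $R\omega=\sqrt d$.

**Conclusion.** Sum (15) over the intervals, and use (13) and (14):
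$$|\Phi(T)-\Phi(0)|\lesssim\eta\big(\sqrt{J/d}+J/d+1/\sqrt d\big).$$
If $d$ is large and $\omega T\le cd$ with $c$ small, then $\operatorname{mix}(T)\ge\Phi(T)\ge\frac12\operatorname{Var}_\pi f>r$. Therefore $T_*(r)\ge cd/\omega=cR\sqrt d$. ∎

## C Auxiliary Lemmas

**Lemma 15.** Consider any of the three kinetic samplers in stationarity. Let $f$ be bounded and centered, and let $u_t=\mathbb E[f(Z_0)\mid Z_t=\cdot\,]$.

1. The process $(x_{T-t},-v_{T-t})$ is the same sampler with the reversed schedule.
2. The path $u_t$ is continuous in $L^2(\Pi)$, and $\operatorname{Osc}u_t\le\operatorname{Osc}f$. For $s\le t$,
$$\|u_t\|^2+2\int_s^t\gamma_\tau\|u_\tau^\perp\|^2d\tau\le\|u_s\|^2 .$$
3. If $\phi$ is smooth, polynomial in $v$ and, up to an additive constant, compactly supported in $x$, then
$$\langle u_t-u_s,\phi\rangle=\int_s^t\langle u_\tau,\mathcal G\phi\rangle\,d\tau .$$

**Proof.** These facts are standard, and it suffices to treat constant friction. Part 3 is Dynkin's formula. The oscillation bound holds for any conditional expectation.

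For (KLD), $C_c^\infty$ is a core for the generator [HN05, §5.2]. Its adjoint is $-\mathcal T+\gamma\mathcal S$, which is the conjugate of $\mathcal G$ by $v\mapsto-v$. This gives part 1. On the core,
$$\langle\mathcal G^*u,u\rangle=-\gamma\|\nabla_vu\|^2\le-\gamma\|u^\perp\|^2$$
by the Gaussian Poincaré inequality. Part 2 follows by closure.

For the other two samplers, the density of a path is the product of its jump rates times $\exp(-\int\text{total rate})$. Reversal with flipped velocities preserves each jump rate. The total rates at $v$ and $-v$ differ by $v\cdot\nabla V$, which integrates to $V(x_T)-V(x_0)$ and compensates the weight $e^{-V}$. Flights, reflections and flips preserve the product of Lebesgue measure and the velocity law. This gives invariance and part 1.

Their adjoint generator is the generator of a contraction semigroup plus the bounded operator $\gamma(\mathsf P-I)$. Since $\langle(\mathsf P-I)u,u\rangle=-\|u^\perp\|^2$, part 2 follows. ∎

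**Lemma 16.** For $R\ge\sqrt d$, we have $\pi_\nu(|x|\ge R)\asymp(\sqrt d/R)^\nu$, with constants depending only on $\nu$.

**Proof.** Under $\pi_\nu$, $|x|^2$ has the law of $\xi_d/\xi_\nu$, where $\xi_d$ and $\xi_\nu$ are independent chi-square variables with $d$ and $\nu$ degrees of freedom. We have $\mathbb P(\xi_\nu\le z)\le Cz^{\nu/2}$ for all $z>0$, and a matching lower bound for $z\le1$. The upper bound of the lemma follows from $\mathbb E\xi_d^{\nu/2}\le Cd^{\nu/2}$. The lower bound follows from $\mathbb P(\xi_d\ge d/2)\ge c$. ∎
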